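# A short proof that the $pq$-Laplacian has purely singular continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Teplyaev proved that, for $p\ne\frac12$, the self-similar $pq$-Laplacian on the half-line has purely singular continuous spectrum, and that this spectrum is a Cantor Julia set of measure zero. We give a short, self-contained proof. A single relation between the values of a solution at $0$, $3^n$ and $2\cdot3^n$ both excludes eigenvalues and places the Julia set inside the spectrum. Measure zero follows from one inequality for the arcsine measure. The proof treats $\ell^2$ and the reversible $L^2$ space at once, and uses neither the theory of spectral similarity nor Fatou–Julia theory.

## 1. The theorem

Fix $p\in(0,1)$ and put $q=1-p$. For $x\in\mathbb Z_+=\{0,1,2,\dots\}$ define
$$
a_0=1,\qquad a_{3x+1}=p,\qquad a_{3x+2}=q,\qquad a_{3x}=a_x,\qquad b_x=1-a_x .
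$$
The $pq$-Laplacian is $\Delta_p=1-P$, where
$$
Pf(x)=a_xf(x+1)+b_xf(x-1).
$$
Terms with the coefficient $b_0=0$ are omitted throughout. The reversible measure $\pi$ is given by $\pi(0)=1$ and $\pi(x)a_x=\pi(x+1)b_{x+1}$. For $s\in\mathbb R$ consider the Hilbert space
$$
H_s=\Big\{f:\mathbb Z_+\to\mathbb C\ :\ \sum_x|f(x)|^2\pi(x)^s<\infty\Big\}.
$$
Thus $H_0=\ell^2(\mathbb Z_+)$ and $H_1=L^2(\mathbb Z_+,\pi)$.

**Theorem.** *Let $p\neq\frac12$, let $s\in\mathbb R$, and put*
$$
R(z)=\frac{z\,(z^2-3z+2+pq)}{pq}.
$$

*(a) The Julia set $\mathcal J(R)$ is a Cantor subset of $[0,2]$ of Lebesgue measure zero.*

*(b) The operator $\Delta_p$ is bounded on $H_s$, and its spectrum is $\mathcal J(R)$.*

*(c) For every $z\in\mathbb C$, the operator $\Delta_p-z$ on $H_s$ is injective and has dense range.*

*In particular, $\Delta_p$ has purely singular continuous spectrum on both $\ell^2(\mathbb Z_+)$ and $L^2(\mathbb Z_+,\pi)$.*

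The last sentence follows from (a)–(c). On $H_1$ the operator is self-adjoint, and its spectral measures are carried by a null set and have no atoms. On $H_0$ it is not self-adjoint. There the phrase means, as in [CT], that the spectrum is a null set containing no eigenvalues.

### Previous work

For $s=0,1$, and without the dense range statement on $\ell^2$, this is the main theorem of Chen and Teplyaev [CT]. Their proof has four parts.

1. The spectral similarity theorem of Malozemov and Teplyaev [MT] makes the spectrum forward and backward invariant under $R$, except at the points $1\pm p$.
2. The points $1\pm p$, $0$ and $2$ are placed in the spectrum separately.
3. Complex dynamics identifies the spectrum with $\mathcal J(R)$, using the density of backward orbits and a description of the Fatou set. Statement (a) is quoted as standard.
4. Eigenvalues are excluded in three cases: fixed points of $R$, their preimages, and all other orbits.

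I know of no simpler proof in the literature. The later extensions [MBOT1, MBOT2] also work within the framework of [MT], and [MBOT1] refers to [CT] for the spectral type of $\Delta_p$. Statements like (a) are classical (see [Br]) and are usually proved by expansion and bounded distortion estimates.

### What is new

The contribution is the proof, which has two new ingredients.

- **Lemma 3** says that if the orbit of the spectral parameter is bounded, then any element of $H_s$ that solves the eigenvalue equation on $x\ge1$ vanishes at $0$. This excludes eigenvalues with no case distinction between orbits. Applied to the Green function, it also gives $\mathcal J(R)\subset\sigma(\Delta_p)$. So we do not need backward invariance of the spectrum, density of backward orbits, explicit formal eigenfunctions, or any of part 2 above.
- **Inequality (4)** says that taking preimages shrinks the arcsine measure by a fixed factor. This proves measure zero directly, with no expansion or distortion estimate.

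The extension to all $s$ and the absence of residual spectrum on $\ell^2$ are by-products. Beyond basic facts about bounded operators, we use only the Schwarz lemma and the identity theorem.

Some ideas are borrowed, although everything is proved below. Lemma 2 is the usual decimation identity [RT, Be], found for this model in [T]. Step 2 is the standard elimination argument of spectral decimation; compare [MT, CHQSZ]. Formula (8) is in [CT]. Lemma 3 is in the spirit of the two-block Gordon argument [D, §6]. Krön [K] also locates Julia sets through Green functions, using their singularities where we use zeros. Partial fractions over preimages, as in (3), are familiar from the renormalization of Jacobi matrices [BGVY].

## 2. The Julia set

We work with $P$ and the variable $w=1-z$. Then $R(z)=1-T(1-z)$, where
$$
T(w)=\frac{w^3-(1-pq)w}{pq}.
$$
So it suffices to prove the theorem with $P$, $T$ and $I=[-1,1]$ in place of $\Delta_p$, $R$ and $[0,2]$. Write $T^n$ for the $n$-th iterate, and take preimages in $\mathbb C$ to define
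$$
K_n=T^{-n}(I),\qquad K=\bigcap_{n\ge0}K_n .
$$

**Lemma 1.** *The set $K$ is a Cantor subset of $I$ of Lebesgue measure zero, and it contains $\pm p$. If $w\notin K$, then $T^n(w)\to\infty$. The Julia set of $T$ is $K$.*

*Proof.* Expanding the right side shows that
$$
pq\,(T(w)\mp1)=(w\mp1)(w\pm p)(w\pm q). \tag{1}
$$
So $\pm1$ are fixed points, and $\pm p,\pm q\in K$. Since $T$ is symmetric in $p$ and $q$, we may assume $p<q$ for the rest of this proof.

By (1), $T$ goes from $-1$ to $1$ on $[-1,-q]$, from $1$ to $-1$ on $[-p,p]$, and from $-1$ to $1$ on $[q,1]$. Since $T$ is cubic, each $y\in I$ has one simple preimage in each of these disjoint intervals, and no other preimage. Thus $K_1\subset I$ is their union, and $T$ maps each of them diffeomorphically onto $I$.

*Measure zero.* Put
$$
c=\frac{p^2+q^2}{2},\qquad d=\frac{q^2-p^2}{2},\qquad \kappa=\sqrt{1-d^2}<1,\qquad \rho(t)=\frac1{\sqrt{1-t^2}} .
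$$
For $t\in I$ we have $|t^2-c|\le1$. Multiplying the two identities (1) therefore gives
$$
(pq)^2\big(1-T(t)^2\big)=(1-t^2)\big((t^2-c)^2-d^2\big)\le\kappa^2(1-t^2)(t^2-c)^2 . \tag{2}
$$
Let $t_1,t_2,t_3$ be the preimages of $y\in(-1,1)$, so that $pq\,(T(t)-y)=\prod_i(t-t_i)$. Compare the coefficients of $t^2$ in the Lagrange interpolation formula for $t^2-c$ at these points. This gives
$$
\sum_{i=1}^3\frac{t_i^2-c}{pq\,T'(t_i)}=1. \tag{3}
$$
All three terms are positive. Indeed $p^2<c<q^2$, so $t^2-c$ and $T'(t)$ are both negative on the middle interval and both positive on the outer ones. Hence (2) and (3) yield
$$
\sum_{i=1}^3\frac{\rho(t_i)}{|T'(t_i)|}\ \le\ \kappa\,\rho(y)\sum_{i=1}^3\frac{|t_i^2-c|}{pq\,|T'(t_i)|}\ =\ \kappa\,\rho(y). \tag{4}
$$
Integrating over $y\in K_n$ and changing variables, we get $\int_{K_{n+1}}\rho\le\kappa\int_{K_n}\rho$. Since $\rho\ge1$, the length of $K_n$ is at most $\kappa^n\int_I\rho$, which tends to $0$.

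*Cantor set.* The set $K$ is compact and nonempty, and being null it contains no interval. By induction, $K_n$ consists of $3^n$ disjoint intervals, each mapped homeomorphically onto $I$ by $T^n$. Their endpoints are mapped to $\pm1$ and so lie in $K$. Their lengths tend to $0$, so $K$ has no isolated point.

*Julia set.* The map $\zeta\mapsto\frac12(\zeta+\zeta^{-1})$ identifies the unit disc with $\Omega=\hat{\mathbb C}\setminus I$. Since $K_1\subset I$, we have $T(\Omega)\subset\Omega$. Thus $T$ becomes a self-map $F$ of the disc with a triple zero at $0$, and the Schwarz lemma gives $|F(\zeta)|\le|\zeta|^3$. Hence $T^n\to\infty$ locally uniformly on $\bigcup_nT^{-n}(\Omega)=\hat{\mathbb C}\setminus K$. A point of $K$ has a bounded orbit and is a limit of escaping points, so the iterates are not normal near it. Therefore $\mathcal J(T)=K$. ∎

This proves (a). It also shows that $w\in K$ exactly when the orbit $w_n:=T^n(w)$ is bounded.

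## 3. The operator

Fix $s$ and write $H=H_s$. The ratios $\pi(x+1)/\pi(x)=a_x/b_{x+1}$ take finitely many positive values, so $P$ is bounded on $H$. Moreover,
$$
\frac{\pi(3x+3)}{\pi(3x)}=\frac{a_x}{q}\cdot\frac pp\cdot\frac q{b_{x+1}}=\frac{\pi(x+1)}{\pi(x)},
\qquad\text{so}\qquad \pi(3x)=\pi(x). \tag{5}
$$
Put $Df(x)=f(3x)$.

**Lemma 2.** *Let $w\in\mathbb C$ and $f:\mathbb Z_+\to\mathbb C$. If $(P-w)f$ vanishes off $3\mathbb Z_+$, then*
$$
pq\,(P-T(w))Df=(w^2-p^2)\,D(P-w)f. \tag{6}
$$

*Proof.* Using only the upper sign when $x=0$, the hypothesis reads
$$
wf(3x\pm1)=qf(3x)+pf(3x\pm2),\qquad wf(3x\pm2)=pf(3x\pm1)+qf(3x\pm3).
$$
Adding $w$ times the first equation to $p$ times the second gives
$$
(w^2-p^2)f(3x\pm1)=qw\,f(3x)+pq\,f(3x\pm3).
$$
Average over the two signs with the weights $a_{3x}=a_x$ and $b_{3x}=b_x$. The result is
$$
(w^2-p^2)\,DPf=qw\,Df+pq\,PDf .
$$
Now subtract $(w^2-p^2)w\,Df$ from both sides, and use $w(w^2-p^2-q)=pq\,T(w)$. ∎

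**Lemma 3.** *Let $w\in K$ and $f\in H$. If $(P-w)f$ vanishes at every $x\ge1$, then $f(0)=0$.*

*Proof.* By (6) and induction, $(P-w_n)D^nf$ vanishes at every $x\ge1$. At $x=1$ this says
$$
q\,f(0)=w_n\,f(3^n)-p\,f(2\cdot3^n). \tag{7}
$$
By (5), $\pi(3^n)=\pi(1)$ and $\pi(2\cdot3^n)=\pi(2)$. Since $f\in H$, both $f(3^n)$ and $f(2\cdot3^n)$ tend to $0$. Since $|w_n|\le1$, the right side of (7) tends to $0$. ∎

We now prove (b) and (c). Let $\sigma$ be the spectrum of $P$ on $H$, and let $\delta_y$ be the indicator function of $\{y\}$.

**Step 1: there are no eigenvalues.** Suppose that $Pf=wf$ with $0\ne f\in H$. Since every $a_x$ is nonzero, $f(0)$ determines $f$ recursively, so $f(0)\neq0$. By (6), $PD^nf=w_nD^nf$ for all $n$. At $x=0$ this says
$$
f(3^n)=w_nf(0). \tag{8}
$$
The left side tends to $0$, so $w_n\to0$ and hence $w\in K$. Lemma 3 now gives $f(0)=0$, a contradiction.

**Step 2: $\sigma\subset K$.** We claim that if $w\ne\pm p$ and $P-T(w)$ is onto, then $P-w$ is onto.

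First, for any $g,h\in H$ there is an $f\in H$ with
$$
Df=g,\qquad (P-w)f=h\ \text{ off }3\mathbb Z_+. \tag{9}
$$
Indeed, for each $x$ this is a $2\times2$ system for $f(3x+1)$ and $f(3x+2)$, with determinant $w^2-p^2\neq0$. These two values are therefore fixed linear combinations of $g(x)$, $g(x+1)$, $h(3x+1)$ and $h(3x+2)$. By (5) and the bound on neighbouring ratios, the weights at all these sites are comparable uniformly in $x$. So $f\in H$.

By (9) with $g=0$, it suffices to show that the range of $P-w$ contains every $e\in H$ supported on $3\mathbb Z_+$. We have $De\in H$ by (5), so we can choose $g\in H$ with
$$
pq\,(P-T(w))g=(w^2-p^2)\,De .
$$
Solve (9) with this $g$ and $h=0$. Then $(P-w)f$ and $e$ both vanish off $3\mathbb Z_+$, and by (6) they agree on $3\mathbb Z_+$. This proves the claim.

Now let $w\notin K$. Then $w_n\to\infty$, and no $w_n$ equals $\pm p$, because $\pm p\in K$. Once $|w_n|>\|P\|$, the operator $P-w_n$ is onto. Applying the claim $n$ times shows that $P-w$ is onto. It is injective by Step 1, so $w\notin\sigma$.

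**Step 3: $K\subset\sigma$.** By Step 2, $\sigma$ is a compact subset of $\mathbb R$, so $\mathbb C\setminus\sigma$ is connected. On this set the Green function
$$
G(w)=\big((P-w)^{-1}\delta_0\big)(0)
$$
is holomorphic. It is not identically zero, since $wG(w)\to-1$ as $w\to\infty$. Its zeros are therefore isolated.

Lemma 3, applied to $f=(P-w)^{-1}\delta_0$, shows that $G$ vanishes on $K\setminus\sigma$. This set is relatively open in $K$, so each of its points would be isolated in $K$. By Lemma 1 there are no such points. Hence $\sigma=K$, which proves (b).

The theorem of [CT] is now proved. It remains to prove the additional statement in (c).

**Step 4: the range is dense.** Let $g\in H_s$ be orthogonal to the range of $P-w$. Then $u=\pi^{s-1}\bar g$ lies in $H_{2-s}$. For every $y$, reversibility gives
$$
0=\sum_x\pi(x)\,u(x)\,\big((P-w)\delta_y\big)(x)=\pi(y)\,\big((P-w)u\big)(y).
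$$
By Step 1 applied in $H_{2-s}$, we get $u=0$, and so $g=0$. ∎
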